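# STRUCTURE FUNCTIONS OF MANY-BOSON SYSTEM WITH ANY NUMBER OF SUMS OVER THE WAVE VECTOR AND AN ERROR BOUND UNIFORM IN TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the imaginary-time density cumulants of the ideal Bose gas, the $n$-particle structure factors of $N$ interacting bosons in a periodic box are obtained for every $n$ and with any number of sums over the wave vector. This extends the results of I.O. Vakarchuk and O.I. Hryhorchak [Ukr. J. Phys. **60**, 1115 (2015)], which stop at $n=4$ and at one sum and carry no error estimate. For potentials with nonnegative, sufficiently decaying Fourier coefficients, an explicit bound on the remainder is proved. In the mean-field regime, each further sum gains a factor of order $\min(T,T_c)/N$, uniformly in the wave vectors and through the condensation point. With a separate estimate at the lowest temperatures, optimal truncation determines the structure factors with a stretched-exponentially small error at every $T\ge0$. Below $T_c$, for potentials with finitely many Fourier modes, the expansion is also proved for interaction energies per particle comparable with $T_c$.

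## 1. Introduction

Structure factors connect the microscopic theory of a quantum liquid with scattering experiments. The pair structure factor determines the potential energy, and the many-particle ones enter the corrections to the thermodynamic functions. One therefore needs expressions for all of them over the whole temperature range, together with their accuracy.

In the collective variable approach [2], approximations are ordered by the number of sums over the wave vector. The pair structure factor in a wide temperature interval was found in work [3]. Vakarchuk and Hryhorchak [1] added the direct three- and four-particle correlations. They obtained the pair structure factor with one sum, and the leading terms of the three-particle factor and of the four-particle factor with paired wave vectors. The omitted terms were not estimated.

Results with controlled errors are known mainly in the mean-field regime, where the box is fixed and the potential is proportional to $1/N$. The Bogolyubov approximation was justified for the spectrum [4] and for the Gibbs state at fixed temperature [5]. At $T=0$, expansions to all orders exist for the wave function [6] and for fluctuations of one-body observables [7]. At temperatures of order $T_c\sim N^{2/3}$, the closest results are those of Deuchert, Nam, and Napiórkowski [8] and of Deuchert, Napiórkowski, and Ruba [9]. They give the leading approximation to the grand canonical Gibbs state and the limiting law of density fluctuations. Other expansions at positive temperature concern a large number of species at small coupling [10], convergent perturbation series in restricted parameter ranges [11], and formal canonical perturbation theory [12].

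The purpose of this work is to find all $n$-particle structure factors with any number of sums and to prove a remainder bound that holds through the critical region (Theorem 1). Below $T_c$, we also treat interactions stronger than those of works [4–9] by a factor up to $N^{2/3}$ (Theorem 2). To our knowledge, no expansion of these quantities to all orders has been proved at $T\sim T_c$. In comparison with works [8, 9], we use the canonical ensemble and require a faster decay of the Fourier coefficients.

The formal scheme is not new. It combines the Stratonovich–Hubbard transformation [13] with graphs whose vertices are ideal-gas cumulants, as in the reference system approach to the electron liquid [14]. The auxiliary field was used rigorously for bosons in work [15], and the division into small and large fields follows the classical proof of the Edgeworth expansion. The main new ingredient is Lemma 1. It gives a zero-free region, uniform in $N$ and $T$, for the canonical partition function of the ideal gas in a complex time-dependent field.

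## 2. $n$-Particle Structure Factors with Any Number of Sums

We choose units in which the periodic cube of volume $V$ has side $2\pi$ and $\hbar^2/2m=1$, so that $\mathbf q\in\mathbb Z^3$. Up to a constant, the Hamiltonian is

$$H=-\sum_{j=1}^N\Delta_j+\frac12\sum_{\mathbf q\ne0}v_{\mathbf q}\rho_{\mathbf q}\rho_{-\mathbf q},\qquad \rho_{\mathbf q}=\frac1{\sqrt N}\sum_{j=1}^Ne^{-i\mathbf q\mathbf r_j}.$$

Here $v_{\mathbf q}=N\nu_{\mathbf q}/V$, and $\nu_{\mathbf q}$ is the Fourier coefficient of the pair potential. We assume that

$$v_{\mathbf q}=v_{-\mathbf q}\ge0,\qquad g=\Big(\sum_{\mathbf q\ne0}\sqrt{v_{\mathbf q}}\Big)^2<\infty. \tag{1}$$

The condensation temperature of the ideal gas is $T_c=\pi^{-1}[N/\zeta(3/2)]^{2/3}$.

For nonzero wave vectors, the irreducible structure factors are

$$S^{(n)}(\mathbf q_1,\dots,\mathbf q_n)=N^{n/2-1}\langle\rho_{\mathbf q_1};\dots;\rho_{\mathbf q_n}\rangle ,$$

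where the semicolons denote the cumulant in the canonical ensemble at $\beta=1/T$. For $n=2,3,4$, these are the quantities studied in work [1].

Let $\langle\dots\rangle_0$ be the average over the Feynman–Kac paths of the ideal Bose gas. Along these paths, $\rho_{\mathbf q}(\tau)$ is continuous and $\beta$-periodic. For $K=(\mathbf q,\omega)$ with $\mathbf q\neq0$ and $\omega\in2\pi T\mathbb Z$, put

$$\rho_K=\frac1\beta\int_0^\beta e^{-i\omega\tau}\rho_{\mathbf q}(\tau)\,d\tau,\qquad S_0^{(k)}(K_1,\dots,K_k)=N^{k/2-1}\langle\rho_{K_1};\dots;\rho_{K_k}\rangle_0 .$$

These cumulants vanish unless $\sum K_a=0$. Their generating function is given by Eq. (A1). We write $S_0(K)=\langle|\rho_K|^2\rangle_0$ and introduce

$$z_K=\frac1{1+\beta v_{\mathbf q}S_0(K)},\qquad D_K=\beta v_{\mathbf q}z_K,$$

with $D_K=0$ at $\mathbf q=0$.

The *term with $l$ sums*, $S^{(n,l)}$, is $N^{-l}$ times the sum of all connected graphs with $n$ labelled legs, $l$ independent loops, and vertices of valence at least three. A graph is evaluated as follows.

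- A leg carries $z_{K_a}$, where $K_a=(\mathbf q_a,\omega_a)$.
- An internal line carries $-D_P$.
- A vertex of valence $k$ carries $S_0^{(k)}$.
- The product is divided by the symmetry factor and summed over all $\omega_a$ and all internal $P$.

The graph without vertices gives $S^{(2,0)}=\sum_\omega z_KS_0(K)$. Infinite sums are limits of sums truncated at $|\mathbf q|\le\Lambda$, $|\omega|\le2\pi T\Lambda$. The existence of these limits is proved in Section 4.

The accuracy is governed by

$$\Theta=\min\{\coth(\beta/2),\,3N^{2/3}\},\qquad\gamma=(2+\beta)(1+g),\qquad\varepsilon=\gamma^4\Theta/N .$$

**Theorem 1.** *There are absolute constants $c,C>0$, and constants $C_n$ depending only on $n$, with the following property. Let condition (1) hold, $0<\beta<\infty$, $n\ge2$, $M\ge1$, and $(n+M)\varepsilon\le c$. Then, for all nonzero $\mathbf q_1,\dots,\mathbf q_n$,*

$$\Big|S^{(n)}-\sum_{l=0}^{M-1}S^{(n,l)}\Big|\le C_n\,\gamma^{2n-4}\,\Theta^{n-1}\,(CM\varepsilon)^M. \tag{2}$$

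For fixed $v$ of any strength and $T\ge1$, the parameter $\varepsilon$ is of order $\min(T,T_c)/N\lesssim N^{-1/3}$. No neighborhood of $T_c$ is excluded.

The box may also grow. Suppose that, in physical units, $(N/V)\nu_q$ is a fixed nonnegative function of order $(1+q)^{-7}$ and the temperature is bounded below. For a box of side $L$, we have $g\lesssim L^8$ and $\varepsilon\lesssim L^{31}(N/V)^{-1/3}$. Thus the expansion holds to all orders at high density if $L\le(N/V)^{1/100}$.

## 3. Pair, Three-, and Four-Particle Structure Factors

For the pair structure factor, the rules give

$$S^{(2,0)}+S^{(2,1)}=\sum_\omega\Big[z_KS_0(K)+\frac1Nz_K^2\,\Pi(K)\Big], \tag{3}$$

$$\Pi(K)=-\frac12\sum_PD_PS_0^{(4)}(K,-K,P,-P)+\frac12\sum_PD_PD_{K+P}\big|S_0^{(3)}(K,P,-K-P)\big|^2 .$$

This has the form of the indirect contribution in work [1], with $\mathbf q$ replaced by $K$ and $\lambda_q$ by $\beta v_{\mathbf q}$. No separate direct terms are needed, because the frequency sums account for them.

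For three particles,

$$S^{(3,0)}=\sum_{\omega_1,\omega_2,\omega_3}z_{K_1}z_{K_2}z_{K_3}S_0^{(3)}(K_1,K_2,K_3). \tag{4}$$

The one-sum correction, which is absent from work [1], is obtained by replacing $S_0^{(3)}$ in Eq. (4) with $\Gamma/N$, where

$$\begin{aligned}\Gamma={}&-S_0^{(3)}(K_1,K_2,K_3)\sum_{a=1}^3D_{K_a}\Pi(K_a)-\frac12\sum_PD_PS_0^{(5)}(K_1,K_2,K_3,P,-P)\\&+\frac12\sum_{\rm cyc}\sum_PD_PD_{P+K_1}S_0^{(3)}(K_1,P,-P-K_1)\,S_0^{(4)}(K_2,K_3,-P,P+K_1)\\&-\sum_PD_PD_{P+K_1}D_{P-K_3}\,S_0^{(3)}(K_1,P,-P-K_1)\\&\qquad\times S_0^{(3)}(K_2,P+K_1,K_3-P)\,S_0^{(3)}(K_3,P-K_3,-P).\end{aligned}$$

For four particles with arbitrary wave vectors,

$$\begin{aligned}S^{(4,0)}=\sum_{\omega_1,\dots,\omega_4}\prod_{a=1}^4z_{K_a}\Big[&S_0^{(4)}(K_1,\dots,K_4)\\&-\sum_{(ab|cd)}D_{K_a+K_b}S_0^{(3)}(K_a,K_b,-K_a-K_b)\,S_0^{(3)}(K_c,K_d,K_a+K_b)\Big],\end{aligned}$$

where $(ab|cd)$ runs over the three pairings. For the arguments $(\mathbf q_1,-\mathbf q_1,\mathbf q_2,-\mathbf q_2)$, both transfers $\mathbf q_1+\mathbf q_2$ and $\mathbf q_1-\mathbf q_2$ occur, as symmetry requires. The expression in work [1] contains the first transfer twice, which is equivalent only after symmetrization in $\mathbf q_2\to-\mathbf q_2$.

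## 4. Estimate of the Remainder

Below, $c$ and $C$ are positive constants that may change from line to line. A *field* is a finite family of complex numbers $X_K$. It is called real if $X_{-K}=\overline{X_K}$, and $(\operatorname{Re}X)_K=(X_K+\overline{X_{-K}})/2$. Define

$$\Xi(X)=\Big\langle\exp\sum_KX_K\rho_K\Big\rangle_0,\qquad Q(X)=\frac12\sum_KS_0(K)X_KX_{-K}.$$

The function $\Xi$ is entire, and $|\Xi(X)|\le\Xi(\operatorname{Re}X)$. We use the norm

$$\|X\|=\frac{\Theta}{\sqrt N}\sum_{\mathbf q\ne0}\Big(\sum_\omega\mu_K|X_K|^2\Big)^{1/2},\qquad\mu_K=\begin{cases}1,&\omega=0,\\ q^2/[\beta(q^4+\omega^2)],&\omega\ne0.\end{cases}$$

The weights satisfy

$$\sum_{\omega\ne0}\mu_K=\frac12\coth\frac{\beta q^2}2-\frac1{\beta q^2}\le\min\Big\{\frac12,\frac{\beta q^2}{12}\Big\}. \tag{5}$$

**Lemma 1.** *Put $A=N/\Theta$. There are absolute constants $r_0,C>0$ such that, for $\|X\|\le r_0$, we have $\Xi(X)\ne0$ and $W=\ln\Xi$ obeys $|W(X)|\le CA$. If $\Theta=\coth(\beta/2)$, then on the same ball*

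$$|W-N_*\ell|\le\ln2,\qquad|\ell|\le1/\Theta,\qquad0\le N-N_*\le\zeta(3/2)(\pi T)^{3/2}+CT. \tag{6}$$

*Here $N_*\ge0$ is independent of $X$, and $\ell(X)$ is analytic. The second- and third-order vertices generated by $N\ell$ are*

$$S_c(K)=\frac{2q^2}{\beta(q^4+\omega^2)},\qquad S_c^{(3)}=-\frac4{\beta^2}\sum_{\rm cyc}\frac{(\mathbf q_1\mathbf q_2)\,q_3^2}{(q_1^2-i\omega_1)(q_2^2-i\omega_2)(q_3^4+\omega_3^2)}. \tag{7}$$

The proof is given in Appendix 1. The Taylor series of $W$ starts with $Q$, so the Cauchy and Schwarz inequalities on complex lines give

$$|Q(X)|\le CA\|X\|^2,\qquad|W(X)-Q(X)|\le CA\|X\|^3\quad(\|X\|\le r_0). \tag{8}$$

By homogeneity, the first bound holds for all $X$. Applying it to fields equal to 1 at $\pm\mathbf q$ and using Eq. (5), we find

$$\sum_\omega S_0(K)\le C\Theta,\qquad\sum_{\omega\ne0}S_0(K)\le C\beta\Theta q^2. \tag{9}$$

We now prove Theorem 1 in five steps.

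**Step 1. Gaussian representation.** By the Feynman–Kac formula and Parseval's identity, $S^{(n)}=N^{n/2-1}\partial_{s_1}\cdots\partial_{s_n}\ln\mathcal Z(s)|_{s=0}$, where

$$\mathcal Z(s)=\Big\langle\exp\Big[\sum_as_a\rho_{\mathbf q_a}(0)-\frac\beta2\sum_Kv_{\mathbf q}|\rho_K|^2\Big]\Big\rangle_0 .$$

Truncate the sum over $K$ at $\Lambda$, and replace each $\rho_{\mathbf q_a}(0)$ by its Fejér mean. The source term becomes $\sum J_K\rho_K$, with

$$J_K=\Big(1-\frac{|\omega|}{2\pi T\Lambda}\Big)_+\sum_as_a\delta_{\mathbf q,\mathbf q_a}.$$

Both terms in the exponent converge boundedly as $\Lambda\to\infty$. We work at finite $\Lambda$, with constants independent of it.

Let $\varphi$ and $\psi$ be real centered Gaussian fields with

$$\mathbb E\varphi_K\varphi_{K'}=\beta v_{\mathbf q}\delta_{K,-K'},\qquad\mathbb E\psi_K\psi_{K'}=D_K\delta_{K,-K'}.$$

Then $\mathcal Z(s)=\mathbb E\,\Xi(i\varphi+J)$. Put $F=\Xi e^{-Q}$, $Y_K=z_KJ_K$, and $\mathcal D=\prod_Kz_K^{-1}$. Shift the contour by $\varphi=\psi+i(J-Y)$, which is allowed because $\Xi$ is bounded when $\operatorname{Re}X$ is bounded. The terms linear in $\psi$ cancel, and we obtain the exact identity

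$$\mathcal Z(s)=\mathcal D^{-1/2}\exp\Big[\frac12\sum_Kz_KS_0(K)J_KJ_{-K}\Big]\,\mathbb EF(i\psi+Y). \tag{10}$$

**Step 2. Size of the fields.** Put $\sigma^2=\gamma/A$ and $\eta=\gamma\sigma$, so that $\gamma\eta^2=\varepsilon$. For $k\ge2$, the complex Gaussian variable $\psi_K$ satisfies $(\mathbb E|\psi_K|^k)^{2/k}\le kD_K/2$. We have $D_K\le\beta v_{\mathbf q}$ and $\beta\Theta\le2+\beta$. Minkowski's inequality and Eq. (5) therefore give

$$(\mathbb E\|\psi\|^k)^{1/k}\le\Theta\sqrt{k\beta g/N}\le\sigma\sqrt k. \tag{11}$$

The same bound holds for $\varphi$.

Take complex sources with $|s_a|\le1/(2n\sqrt\Theta)$. Equations (5) and (9) and the inequality $\beta v_{\mathbf q}S_0z_K\le1$ yield

$$\|Y\|\le\sigma,\qquad A\|Y\|^2\le C,\qquad\sum_K\beta v_{\mathbf q}S_0(K)^2|Y_K|^2\le C. \tag{12}$$

By Eq. (8), both $|Q(Y)|$ and $\Xi(\operatorname{Re}Y)$ are then bounded by a constant.

For $X=i\psi+Y$, put $y=\|X\|/\sigma$. Then $(\mathbb Ey^k)^{1/k}\le2\sqrt k$, and hence

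$$\mathbb Ee^{y^2/50}\le2,\qquad\mathbb E\big[y^ke^{y^2/100}\big]\le(Ck)^{k/2}\quad(k\ge1). \tag{13}$$

**Step 3. Taylor expansion.** Define the polynomials $p_k(X)$ by

$$\exp\big[t^{-2}W(tX)-Q(X)\big]=\sum_{k\ge0}t^kp_k(X),\qquad p_0=1.$$

Let $b\le r_0$ be a small absolute constant. On the disc $|t|\le b/(\eta y)$, we have $\|tX\|\le r_0$. By Eq. (8), the exponent there has modulus at most

$$CA|t|\,\|X\|^3\le Cby^2\le y^2/100 .$$

Cauchy's inequality gives

$$|p_k(X)|\le e^{y^2/100}(\eta y/b)^k. \tag{14}$$

If $\eta y\le b/2$, the series converges geometrically at $t=1$ to $F(X)$. If $\eta y>b/2$, we bound each of its first $m$ terms by Eq. (14). In both cases,

$$\Big|F(X)-\sum_{k<m}p_k(X)\Big|\le2e^{y^2/100}(2\eta y/b)^m+|F(X)|\,\mathbf 1_{\{\eta y>b/2\}}. \tag{15}$$

**Step 4. Large fields.** For small $\eta$, the event $\eta y>b/2$ implies $\|\psi\|>R$, where $R=b/(4\gamma)$. We have

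$$Q(i\psi+Y)=-Q(\psi)+i\xi(\psi)+Q(Y),\qquad\xi(\psi)=\sum_KS_0(K)\psi_KY_{-K}.$$

The law of $\psi$ multiplied by $e^{Q(\psi)}$ equals $\mathcal D^{1/2}$ times the law of $\varphi$. By Eq. (12), the Gaussian variable $\xi(\varphi)$ has bounded variance, so $\mathbb Ee^{2|\xi(\varphi)|}\le C$. By the Cauchy–Schwarz inequality, the mean of the last term in Eq. (15) is at most

$$\mathcal L=C\,\mathcal D^{1/2}\Big(\mathbb E\big[|\Xi(i\varphi+Y)|^2\,\mathbf 1_{\{\|\varphi\|>R\}}\big]\Big)^{1/2}. \tag{16}$$

Here $|\Xi(i\varphi+Y)|\le\Xi(\operatorname{Re}Y)\le C$. By Eq. (11), the event $\|\varphi\|>R$ has probability at most $2e^{-c/\eta^2}$. By Eq. (9),

$$\ln\mathcal D\le\beta\sum_Kv_{\mathbf q}S_0(K)\le C\gamma=C\varepsilon/\eta^2.$$

For small $\varepsilon$ and every $m\ge1$, it follows that

$$\mathcal L\le Ce^{-c/\eta^2}\le(C\eta\sqrt m)^m. \tag{17}$$

**Step 5. Connected graphs.** Put $f_k=\mathbb Ep_k(i\psi+Y)$ and $f(t)=\sum_{k<m}f_kt^k$. Equations (13)–(17) show that, with $d=C\eta\sqrt m$,

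$$|f_k|\le d^k\quad(k<m),\qquad|\mathbb EF-f(1)|\le d^m.$$

Suppose $d\le1/8$. Then $|f(t)-1|\le1/2$ for $|t|\le1/(3d)$. Cauchy's inequality for $\ln f(t)$ gives

$$\Big|\ln\mathbb EF-\sum_{k=1}^{m-1}L_k(s)\Big|\le(Cm\eta^2)^{m/2}, \tag{18}$$

where $L_k$ is the coefficient of $t^k$ in the formal logarithm of $\sum f_kt^k$.

By Wick's theorem and the linked cluster theorem, $L_k$ is the sum of connected graphs whose valences satisfy $\sum_i(k_i-2)=k$. Their lines are $-D$ and their legs are $Y$. For $n$ legs and $l$ loops, $k=n-2+2l$, and the powers of $N$ combine to

$$N^{n/2-1}\prod_iN^{1-k_i/2}=N^{-l}.$$

The term $S^{(2,0)}$ comes from the Gaussian factor in Eq. (10).

Choose $m=n-2+2M$. The hypothesis of the theorem ensures $d\le1/8$. Cauchy's inequality in $s_1,\dots,s_n$, together with $\eta^2\le\varepsilon$, bounds the left-hand side of Eq. (2) by

$$N^{n/2-1}(2n\sqrt\Theta)^n(Cm\varepsilon)^{n/2-1+M}\le C_n\gamma^{2n-4}\Theta^{n-1}(CM\varepsilon)^M.$$

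It remains to remove the cutoff. By Eq. (14), each $p_k$ is a polynomial bounded on bounded sets. It therefore extends to the completion of the space of fields, with a Lipschitz constant of polynomial growth. As $\Lambda\to\infty$, the field $Y$ converges in norm, and $\psi$ converges in every moment of the norm by the estimate leading to Eq. (11). Hence every $L_k$ converges, and sharp and Fejér cutoffs give the same limit. This proves Theorem 1. ∎

At $s=0$, only even $k$ contribute. Equations (10) and (18) with $m=2M$ then give the partition function to all orders. For $M\varepsilon\le c$,

$$\ln\frac Z{Z_0}=-\frac12\sum_K\ln\big[1+\beta v_{\mathbf q}S_0(K)\big]+\sum_{k=1}^{M-1}L_{2k}(0)+O\big((CM\varepsilon)^M\big), \tag{19}$$

where $Z_0$ refers to the ideal gas.

## 5. Structure Factors in the Low-Temperature Limit

For $\beta\ge1$, Eq. (6) gives $|W-N\ell|\le C$. The part of degree $k$ of this difference is therefore at most $C^k\|X\|^k$. Taking fields with values $\pm1$, we obtain in particular

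$$\sum_\omega|S_0(K)-S_c(K)|\le C/N. \tag{20}$$

At fixed $\beta$ and $v$, we may thus use the vertices (7) in the terms without sums, with an error $O(1/N)$.

Put $\alpha_{\mathbf q}=(1+2v_{\mathbf q}/q^2)^{1/2}$ and $E_{\mathbf q}=q^2\alpha_{\mathbf q}$. The leg factor becomes $(q^4+\omega^2)/(E_{\mathbf q}^2+\omega^2)$. The frequency sums follow from the identity

$$\frac1\beta\sum_\omega\frac{e^{-i\omega\tau}}{E^2+\omega^2}=\frac{\cosh E(\beta/2-\tau)}{2E\sinh(\beta E/2)},\qquad0<\tau<\beta,$$

and its derivative. Up to $O(1/N)$, they give $S^{(2)}=\alpha_{\mathbf q}^{-1}\coth(\beta E_{\mathbf q}/2)$ and

$$S^{(3)}=-\sum_{\rm cyc}(\mathbf q_1\mathbf q_2)\int_{-\beta/2}^{\beta/2}\frac{(\cosh E_1u\cosh E_2u+\alpha_1\alpha_2\sinh E_1u\sinh E_2u)\cosh E_3u}{2\prod_a\alpha_a\sinh(\beta E_a/2)}\,du .$$

As $\beta\to\infty$, the last expression tends to

$$-\frac{\sum_{a<b}(\mathbf q_a\mathbf q_b)(1+\alpha_a\alpha_b)}{\alpha_1\alpha_2\alpha_3\sum_aE_a}=\frac{1+2a_3}{\alpha_1\alpha_2\alpha_3},\qquad a_3=-\frac{\sum_{a<b}(\mathbf q_a\mathbf q_b)(\alpha_a-1)(\alpha_b-1)}{2\sum_aE_a}.$$

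Here we used $\sum_{a<b}(\mathbf q_a\mathbf q_b)(\alpha_a+\alpha_b)=-\sum_aE_a$. This is the known low-temperature result [1].

The parameter $\varepsilon$ grows with $\beta$. The next statement shows that arbitrarily large $\beta$ are not needed.

**Proposition.** *There are absolute constants $\beta_1,c>0$ such that, if $(1+g)^4\le cN$ and $\beta\ge\beta_1$, then*

$$|S^{(n)}(\beta)-S^{(n)}(\infty)|\le C_nN^{n-1}3^{-\beta/\beta_1}.$$

*Proof.* For $\beta\ge1$, we have $\ln Z_0=O(e^{-\beta})$. Equations (19) with $M=1$ and (20), together with the product formula for $\sinh$, give

$$\ln Z=\ln Z_0-\sum_{\mathbf q\ne0}\ln\frac{\sinh(\beta E_{\mathbf q}/2)}{\sinh(\beta q^2/2)}+O(\varepsilon)=-\frac\beta2\sum_{\mathbf q\ne0}(E_{\mathbf q}-q^2)+O(e^{-\beta}+\varepsilon).$$

Choose $\beta_1$ large and then $c$ small, so that $Z(2\beta_1)/Z(\beta_1)^2\ge3/4$. This ratio is the sum of the squared Gibbs weights, so the largest weight is at least $3/4$.

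The eigenvalues $\mathcal E_i$ of $H$ thus satisfy $\sum_{i\ge1}e^{-\beta_1(\mathcal E_i-\mathcal E_0)}\le1/3$. At $\beta\ge\beta_1$, the same sum is at most $3^{-\beta/\beta_1}$. The claim follows because $|\rho_{\mathbf q}|\le\sqrt N$ and cumulants are polynomials in moments. ∎

**Corollary.** *Fix $v$ and $n$, and put $\beta_*=\min(\beta,N^{1/5})$. There are $c,c'>0$ such that, for large $N$, $M=\lfloor cN^{1/5}\rfloor$, and every $T\ge0$,*

$$\Big|S^{(n)}(\beta)-\sum_{l<M}S^{(n,l)}(\beta_*)\Big|\le e^{-c'N^{1/5}}.$$

*For $T\ge1$, the exponent $1/5$ may be replaced by $1/3$.*

*Proof.* At $\beta_*$, we have $\varepsilon=O(N^{-1/5})$, and $\varepsilon=O(N^{-1/3})$ if $T\ge1$. For small $c$, Theorem 1 applies with $CM\varepsilon\le1/e$. The Proposition covers $\beta>\beta_*$. The polynomial prefactors are absorbed into the exponential. ∎

## 6. Structure Factors at High Temperatures and Strong Coupling

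Theorem 1 has no upper restriction on $T$. As $T\to\infty$ at fixed $N$, the interaction weight in $\mathcal Z$ tends uniformly to unity, so the structure factors approach those of the ideal gas, as in work [1].

In a dense quantum liquid, the interaction energy per particle is not small compared with $T_c$. This corresponds to $v_{\mathbf q}\sim T_c$, where $\varepsilon$ is large. Below $T_c$, screening nevertheless keeps the expansion valid.

**Theorem 2.** *Fix $q_0,B>0$ and $0<\delta<1$. Let $v_{\mathbf q}=0$ for $q>q_0$, $0\le v_{\mathbf q}=v_{-\mathbf q}\le BT$, and $1\le T\le(1-\delta)T_c$. If $n\ge2$, $M\ge1$, and $(n+M)T/N\le c$, then*

$$\Big|S^{(n)}-\sum_{l=0}^{M-1}S^{(n,l)}\Big|\le\frac{C_nT^{n-1}}{\prod_a(1+v_{\mathbf q_a})^{1/2}}\Big(\frac{CMT}N\Big)^M. \tag{21}$$

*Here $c$ and $C$ depend only on $q_0,B,\delta$, and $C_n$ also depends on $n$.*

*Proof.* We repeat Section 4 with $\gamma$ equal to a large constant, so that $\eta^2$ is of order $T/N$. Only the bound $\sigma\sqrt k$ in Eq. (11) and the estimates (12) and (17) have to be checked again.

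Now $\Theta=\coth(\beta/2)\in[2T,3T]$, and Eq. (6) gives $N_*\ge cN$. By Eqs. (6), (7), and (9), for $q\le q_0$,

$$S_0(\mathbf q,0)\ge\frac{2TN_*}{Nq^2}-\frac{CT^2}N\ge cT,\qquad\sum_{\omega\ne0}S_0(K)\le C.$$

Therefore, at $\omega=0$,

$$D_K\le C\beta,\qquad z_K\le\frac C{1+v_{\mathbf q}},\qquad z_KS_0(K)\le\frac{CT}{1+v_{\mathbf q}}.$$

At $\omega\ne0$, we have $D_K\le\beta v_{\mathbf q}\le B$ and $\sum_{\omega\ne0}\mu_K\le C\beta$. Thus $\sum_\omega\mu_KD_K\le C\beta$, which gives $(\mathbb E\|\psi\|^k)^{1/k}\le\sigma\sqrt k$. The same bound holds for the part $\tilde\varphi$ of $\varphi$ with $\omega\ne0$.

These inequalities also give Eq. (12) on the larger polydisc

$$|s_a|\le n^{-1}\big[(1+v_{\mathbf q_a})/T\big]^{1/2}.$$

Indeed, each source contributes at most $C/(n\sqrt A)$ to $\|Y\|$. The last sum in Eq. (12) is at most $\sum_{q\le q_0}\sum_\omega z_KS_0(K)|J_K|^2\le C$.

For large fields, we need the following statement, proved in Appendix 2.

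**Lemma 2.** *Let $T\ge1$ and $\Theta=\coth(\beta/2)$. Given $q_0,R>0$, there are $\kappa,a,C>0$, depending only on them, such that*

$$|\Xi(i\bar\varphi+X')|\le Ce^{-a\beta N_*}$$

*whenever $\|X'\|\le\kappa$ and $\bar\varphi$ is a real field supported on $\omega=0$, $q\le q_0$, with $\|\bar\varphi\|\ge R/2$.*

We may assume $\kappa\le R$ and $\sigma\le\kappa/2$. In Eq. (16), the event $\|\tilde\varphi\|>\kappa/2$ has probability at most $2e^{-cN/T}$, and $|\Xi|\le C$ there. On its complement, $\|\varphi\|>R$ forces $\|\varphi-\tilde\varphi\|\ge R/2$. Lemma 2 with $X'=i\tilde\varphi+Y$ then gives $|\Xi|\le Ce^{-cN/T}$.

Finally, Eq. (9) gives $\mathcal D\le(CT)^C$, while $N/T\ge N^{1/3}$. Hence $\mathcal L\le Ce^{-cN/T}$, which is Eq. (17). Step 5 on the larger polydisc yields Eq. (21). ∎

For $n=2$ and $q\le q_0$, the leading term is of order $T/(1+v_{\mathbf q})$. In this case, Eq. (21) bounds the *relative* error by a constant times $(CMT/N)^M$.

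## 7. Conclusions

The structure factors of all orders have been expressed through ideal-gas cumulants, with any number of sums over the wave vector. Unlike the expressions of work [1], these come with a proved remainder. In the mean-field regime, they determine the structure factors beyond all powers of $1/N$ at every temperature, including $T_c$. The same proof gives the expansion (19) of the free energy. Below $T_c$, the expansion persists up to interaction energies of order $T_c$ for potentials with finitely many Fourier modes.

The bounds do not cover the thermodynamic limit at fixed density or potentials with negative Fourier coefficients. An application to liquid $^4$He would therefore remain an uncontrolled approximation, and no numerical comparison is made here.

## APPENDIX 1

Here we prove Lemma 1. Throughout, $\|X\|\le1/8$ and $x=\|X\|/\Theta$.

**A. Cycle traces.** Associate with $X$ the potential

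$$w(\mathbf r,\tau)=\frac1{\beta\sqrt N}\sum_KX_Ke^{-i\mathbf q\mathbf r-i\omega\tau}.$$

Let $U$ be the propagator of $\partial_\tau f=(\Delta+w)f$ over one period, and put $t_j=\operatorname{tr}U^j$. The cycle decomposition of permutations gives

$$\Xi(X)=\frac{Z_N(t)}{Z_N(t^0)},\qquad\sum_{N\ge0}Z_N(t)\zeta^N=\exp\sum_{j\ge1}\frac{t_j\zeta^j}j,\qquad t_j^0=\sum_{\mathbf p}e^{-j\beta p^2}. \tag{A1}$$

Consider, more generally, the propagator $\mathcal U$ of $\partial_\tau f=\Delta f+2\mathbf b\cdot\nabla f+wf$ over $[0,\tau_0]$, with smooth complex coefficients. Its trace norm satisfies

$$\|\mathcal U\|_1\le\exp\Big[\int_0^{\tau_0}\big(2\|\mathbf b\|_\infty^2+\sup\operatorname{Re}w\big)d\tau\Big]\sum_{\mathbf p}e^{-\tau_0p^2/2}. \tag{A2}$$

To see this, note that the real part of the generator is at most $\Delta/2+2\|\mathbf b\|_\infty^2+\sup\operatorname{Re}w$. Apply this inequality on the $k$-th antisymmetric power. It bounds the product of the $k$ largest singular values by the product of the $k$ largest terms on the right of Eq. (A2). Weak logarithmic majorization implies the inequality for the sums. If the generator is compressed to functions with zero mean, the same proof applies with $\mathbf p=0$ omitted.

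For a $\beta$-periodic function $\theta$, the substitution $f=e^\theta\chi$ leaves all $t_j$ unchanged and gives

$$\partial_\tau\chi=\Delta\chi+2\nabla\theta\cdot\nabla\chi+\big(w+\nabla\theta\cdot\nabla\theta+\Delta\theta-\partial_\tau\theta\big)\chi. \tag{A3}$$

We denote by $G$ the inverse of $\partial_\tau-\Delta$ on periodic functions with zero spatial mean.

**B. Short cycles.** Let $\bar w$ be the time average of $w$, and put $\tilde\theta=G(w-\bar w)$. The definition of the norm gives

$$\|\bar w\|_\infty\le x/\beta,\qquad\int_0^\beta\|\nabla\tilde\theta\|_\infty^2d\tau\le x^2. \tag{A4}$$

Put $h_j=\sum_{\mathbf p}e^{-j\beta p^2/2}$. Equations (A2) and (A3) with $\theta=\tilde\theta$ give $|t_j|\le e^{4jx}h_j$ for any field with $x\le1$.

The term of $t_j$ linear in $X$ vanishes, since $w$ has zero spatial mean. If $jx\le1$, apply the Schwarz lemma to $t_j(\lambda X)-t_j^0$ on the disc $|\lambda|\le1/(jx)$. Otherwise use the preceding bound directly. In both cases,

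$$|t_j-t_j^0|\le C(jx)^2e^{4jx}h_j. \tag{A5}$$

If $\Theta=\coth(\beta/2)$, then $x\le\beta/16$. For $j\beta\le1$, we have $h_j\le C(j\beta)^{-3/2}$, and so

$$|t_j-t_j^0|\le C(j\beta)^{1/2}\qquad(j\beta\le1). \tag{A6}$$

**C. Long cycles.** Let $\Theta=\coth(\beta/2)$. Following the Cole–Hopf transformation, we solve

$$\theta=Gw+G(\nabla\theta\cdot\nabla\theta)_\perp, \tag{A7}$$

where $\perp$ removes the spatial mean. We use the norm

$$[\theta]=\sqrt\Theta\sum_{\mathbf p}p\,\|\theta_{\mathbf p}\|_{L^2(0,\beta)}.$$

On the mode $\mathbf p$, the operator $G$ is the periodic convolution with $e^{-p^2\tau}/(1-e^{-\beta p^2})$. The $L^2$ norm of this kernel is at most $\sqrt\Theta/p$. Young's inequality, Parseval's identity, and $1/\beta\le\Theta$ give

$$[G(\nabla\theta\cdot\nabla\theta')_\perp]\le[\theta][\theta'],\qquad[Gw]\le\|X\|.$$

The right-hand side of Eq. (A7) is therefore a contraction of the ball $[\theta]\le1/4$, and its fixed point is analytic in $X$. The bilinear bound remains true if $\sum p\|\theta_{\mathbf p}\|_\infty$ is used as the norm on the left and for one factor on the right. Hence $\nabla\theta$ is bounded, and $\theta$ is smooth by parabolic regularity.

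Define

$$\ell(X)=\frac1V\int_0^\beta\!d\tau\int d\mathbf r\;\nabla\theta\cdot\nabla\theta .$$

Then

$$|\ell|\le\int_0^\beta\|\nabla\theta\|_\infty^2d\tau\le\frac1{16\Theta}\le\frac\beta{32}.$$

Inserting $\theta=Gw+G(\nabla Gw\cdot\nabla Gw)_\perp+O(X^3)$ gives Eq. (7).

With this $\theta$, the potential in Eq. (A3) depends only on $\tau$ and integrates to $\ell$. The remaining operator $\Delta+2\nabla\theta\cdot\nabla$ annihilates constants. Its propagator is thus block triangular, with the block 1 on the constants. Applying Eq. (A2) to the other block, we find

$$|t_j-e^{j\ell}|\le e^{3j\beta/32}(h_j-1).$$

We use this bound for $j\beta\ge1$ and Eq. (A6) for $j\beta\le1$. With $a=1/8$, they give

$$t_j=e^{j\ell}+(t_j^0-1)+d_j,\qquad|\ell|\le a\beta,\qquad|d_j|\le C_1(j\beta)^{1/2}e^{-2aj\beta}. \tag{A8}$$

**D. Summation over cycles.** We show that any sequence of the form (A8) with $0<a\le1/4$ satisfies

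$$|Z_N(t)\,e^{-N_*\ell}|\le C(a,C_1)\,Z_N(t^0), \tag{A9}$$

where $N_*$ depends only on $N$ and $\beta$.

Let $\mathcal N=\sum_{\mathbf p\ne0}n_{\mathbf p}$, where the $n_{\mathbf p}$ are independent and $\Pr(n_{\mathbf p}=k)\propto e^{-\beta p^2k}$. For $s=\pm\beta/2$,

$$\ln\mathbb Ee^{s(\mathcal N-\mathbb E\mathcal N)}=\sum_{\mathbf p\ne0}\sum_{j\ge1}e^{-j\beta p^2}\frac{e^{js}-1-js}j\le\sum_{\mathbf p\ne0}\frac{s^2/2}{(\beta p^2-|s|)^2}\le\sum_{\mathbf p\ne0}\frac1{2p^4}<\infty.$$

An integer median $\bar n$ of $\mathcal N$ therefore obeys

$$|\bar n-\mathbb E\mathcal N|\le CT,\qquad\Pr(|\mathcal N-\bar n|\ge k)\le Ce^{-\beta k/2}.$$

Put $n_*=\min(N,\bar n)$ and $N_*=N-n_*$. Poisson summation gives $t_j^0\le(\pi/j\beta)^{3/2}+C$ for $j\beta\le1$, while $t_j^0-1\le Ce^{-j\beta}$ for $j\beta\ge1$. Since $\mathbb E\mathcal N=\sum_j(t_j^0-1)$, the last inequality in Eq. (6) follows.

We claim that

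$$\Pr\big(|\mathcal N-n_*|\ge k\mid\mathcal N\le N\big)\le Ce^{-\beta k/2}. \tag{A10}$$

If $N\ge\bar n$, the conditioning event has probability at least $1/2$, and the claim is immediate.

If $N<\bar n$, we use the log-concavity of $\mathcal F(i)=\Pr(\mathcal N\le i)$, a known property of the canonical partition function [16]. It holds because $\mathcal F$ is a limit of convolutions of geometric sequences, and convolution preserves log-concavity. It gives

$$\frac{\mathcal F(N-k)}{\mathcal F(N)}\le\frac{\mathcal F(\bar n-k)}{\mathcal F(\bar n)}\le Ce^{-\beta k/2},$$

which is Eq. (A10).

Now write

$$\prod_{\mathbf p\ne0}(1-\zeta e^{-\beta p^2})^{-1}=\sum_iy_i\zeta^i,\qquad\exp\sum_j\frac{d_j\zeta^j}j=\sum_kc_k\zeta^k.$$

Then $y_i\propto\Pr(\mathcal N=i)$ and $Z_N(t^0)=\sum_{i\le N}y_i$. By Eqs. (A1) and (A8),

$$|Z_N(t)e^{-N_*\ell}|=\Big|\sum_{i+k\le N}c_ky_ie^{(n_*-i-k)\ell}\Big|\le\sum_k|c_k|e^{a\beta k}\sum_{i\le N}y_ie^{a\beta|i-n_*|}.$$

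The first sum is at most $\exp\sum_j|d_j|e^{aj\beta}/j\le\exp(C_1\sqrt{\pi/a})$. By Eq. (A10), the second is at most $CZ_N(t^0)$. This proves Eq. (A9).

**E. Very high temperatures.** Let $\Theta=3N^{2/3}<\coth(\beta/2)$. Then $T\ge N^{2/3}$ and $x\le1/24$. Since $t_1^0\ge(\pi T)^{3/2}$, we also have $u_0=N/t_1^0<1/5$.

The recursion $kZ_k=\sum_jt_jZ_{k-j}$ gives $Z_{N-k}(t^0)\le u_0^kZ_N(t^0)$. Factor $\exp\sum_j(t_j-t_j^0)\zeta^j/j$ out of Eq. (A1). Equation (A5) and $h_j\le h_1\le Ct_1^0$ then give

$$|\Xi(X)|\le\exp\sum_j\frac{u_0^j|t_j-t_j^0|}j\le e^{Cx^2u_0h_1}\le e^{CN/\Theta^2}\le C.$$

In this case we put $N_*\ell=0$.

**F. Absence of zeros.** In both cases, the analytic function $\Xi e^{-N_*\ell}$ is bounded by an absolute constant on $\|X\|\le1/8$ and equals 1 at the origin. By the Schwarz lemma, it differs from 1 by at most $1/2$ on a ball of absolute radius $r_0$. There,

$$|W-N_*\ell|\le\ln2,\qquad|W|\le N/\Theta+\ln2\le CA,$$

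because $A\ge1/3$. ∎

## APPENDIX 2

Here we prove Lemma 2. Let $u(\mathbf r)$ be the potential associated with $\bar\varphi$. It is a real trigonometric polynomial with zero mean and $q\le q_0$. The moduli of its coefficients sum to $\|\bar\varphi\|/(\beta\Theta)\ge R/6$. With the normalized measure on the torus, we thus have $\|u\|_2\ge c$ and $\|u\|_\infty\le C\|u\|_2$.

We use Wei's theorem [17]. For an m-accretive operator $\mathcal H$ on a Hilbert space,

$$\|e^{-\tau\mathcal H}\|\le e^{-\tau\Psi+\pi/2},\qquad\Psi=\inf\{\|(\mathcal H-i\lambda)f\|_2:\ \lambda\in\mathbb R,\ \|f\|_2=1\}.$$

Take $\mathcal H=-\Delta-iu$, and suppose that $\|(\mathcal H-i\lambda)f\|_2=d\le1$ with $\|f\|_2=1$. The inner product with $f$ gives $\|\nabla f\|_2^2\le d$ and $|\lambda|\le\|u\|_\infty+d$. Hence $f=f_0+f_\perp$, where $f_0$ is constant, $|f_0|\ge\sqrt{1-d}$, and $\|f_\perp\|_2\le\sqrt d$. The inner product with $u$ gives

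$$|f_0|\,\|u\|_2\le d+q_0\sqrt d+(2\|u\|_\infty+d)\sqrt d.$$

This is impossible for small $d$. Thus $\Psi\ge c$, however large $u$ is. There is consequently a time $\tau_0$, depending only on $q_0$ and $R$, such that $\|e^{-\tau\mathcal H}\|\le1/4$ for $\tau\ge\tau_0$.

Next, apply the substitution (A3) with the function $\tilde\theta$ associated with $X'$. The generator becomes $-\mathcal H+\mathcal B(\tau)$, where

$$\mathcal B=2\nabla\tilde\theta\cdot\nabla+\nabla\tilde\theta\cdot\nabla\tilde\theta+\bar w'.$$

By Eq. (A4), $\|\bar w'\|_\infty\le\kappa$ and $\int_0^\beta\|\nabla\tilde\theta\|_\infty^2d\tau\le\kappa^2\beta$.

Let $\mathcal P$ be the propagator over one period, and choose $j_0$ with $j_0\beta\in[\tau_0,\tau_0+1]$. The term $iu$ does not enter the energy inequality. On $[0,j_0\beta]$, every solution therefore satisfies

$$\sup\|\chi\|_2^2+\int\|\nabla\chi\|_2^2\,d\tau\le C\|\chi(0)\|_2^2,\qquad\int\|\mathcal B\chi\|_2\,d\tau\le C\kappa\|\chi(0)\|_2.$$

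Duhamel's formula gives $\|\mathcal P^{j_0}\|\le1/4+C\kappa\le1/2$ for sufficiently small $\kappa\le1/8$. By Eq. (A2), $\|\mathcal P^j\|_1\le C$ for $1\le j\beta\le\tau_0+3$. Hence, for some $a\in(0,1/4]$,

$$|t_j|\le Ce^{-2aj\beta}\qquad(j\beta\ge1).$$

For $j\beta\le1$, the Feynman–Kac formula and Eq. (A6) give

$$|t_j|\le t_j(\operatorname{Re}X')\le t_j^0+C(j\beta)^{1/2}.$$

Together, for all $j$,

$$|t_j|\le\hat t_j=e^{-aj\beta}+(t_j^0-1)+C(j\beta)^{1/2}e^{-2aj\beta}.$$

The polynomial $Z_N(t)$ has positive coefficients, so $|Z_N(t)|\le Z_N(\hat t)$. Equation (A9) with $\ell=-a\beta$ now yields $|\Xi|\le Ce^{-a\beta N_*}$. ∎
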